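\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the optimal decay and the collapse of the instability tongues\\ of the Hill equation coupled with a nonlinear oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the lengths $L_N(q)$ of the instability tongues of a Hill equation driven by a conservative oscillator of amplitude $q$. Marchionna and Panizzi proved that $L_N(q)=C_Nq^N+O(q^{N+1})$ for each fixed $N$, with no uniform control of the remainder. We prove an estimate which is uniform in $N$, and we determine its optimal exponential constant for all analytic nonlinearities. The result rests on an exact formula for the decay rate of the gaps of any Hill equation with real analytic coefficient: the rate is given by the widest strip in which all solutions are meromorphic. We also classify the coupled systems with finitely many tongues. They are a Lam\'e family, a sinh--Gordon family, and the variational equation of the Tzitz\'eica oscillator. For polynomial nonlinearities outside this list, the optimal constant depends on the oscillator alone.
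\end{abstract}

\noindent {\em Keywords}: Hill equation, instability tongues, coupled oscillators, finite-gap potentials, coexistence

\noindent {\em Mathematics Subject Classification}: Primary: 34B30; Secondary: 34L15, 34M05, 34C15

\section{Introduction}

This paper concerns the Hill equation
\begin{equation}\label{hill}
z''(t)+\big(\beta+g(u(t,q))\big)z(t)=0,
\end{equation}
with spectral parameter $\beta$, driven by the solution $u=u(t,q)$ of
\begin{equation}\label{osc}
u''(t)+4u(t)+f(u(t))=0,\qquad u(0)=q,\quad u'(0)=0.
\end{equation}
Such a pair governs the linear stability of a single-mode motion of two coupled oscillators, and it occurs in models of suspension bridges \cite{Gaz,MP}. The functions
$$f(x)=\sum_{k\ge2}\alpha_kx^k,\qquad g(x)=\sum_{k\ge1}\gamma_kx^k$$
are real analytic near $0$. A constant term in $g$ would only shift $\beta$. We fix $A>0$ such that $|\alpha_k|\le A^{k-1}$ and $|\gamma_k|\le A^k$ for all $k$, and we set
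$$r=\frac1{10A},\qquad V(x)=2x^2+\int_0^xf .$$

We shall see that $u(\cdot,q)$ is periodic for real $|q|<r$. Let $T(q)$ be its period. For $N\ge1$, let $\beta_N^+(q)$ and $\beta_N^-(q)$ be the $T(q)$-periodic or anti-periodic eigenvalues of \eqref{hill} which start from $N^2$ at $q=0$ and have, respectively, an even and an odd eigenfunction. They bound the $N$-th \emph{instability tongue}, whose signed length is $L_N(q)=\beta_N^+(q)-\beta_N^-(q)$.

Marchionna and Panizzi \cite[Th.~1.1]{MP} extended a classical property of the Mathieu equation \cite{LK} to this setting. They proved that for every $N$ there is a constant $C_N$, possibly zero, such that

\medskip
\noindent $(A)$ $\qquad\qquad L_N(q)=C_Nq^N+O(q^{N+1})\quad$ as $q\to0$.
\medskip

\noindent They point out that they have no bound for the remainder in terms of $f$, $g$ and $N$. They also give examples in which all but finitely many tongues collapse. This leads to two problems:
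\begin{itemize}
\item[(I)] To make $(A)$ uniform in $N$, with the best exponential constant.
\item[(II)] To find all pairs $(f,g)$ which have only finitely many tongues.
\end{itemize}

For a single $\pi$-periodic equation
\begin{equation}\label{general}
z''+(\lambda+Q(t))z=0,
\end{equation}
the decay of the lengths $\ell_N$ of the instability intervals, or gaps, has a long history. Precise asymptotics are known for the Mathieu equation \cite{AS,AD}. Trubowitz \cite{Tr} proved that a real $Q$ is analytic if and only if $\ell_N$ decays exponentially. If $Q$ is holomorphic for $|\Im t|<h$, then $\limsup\ell_N^{1/N}\le e^{-2h}$; see \cite{KM,P}, and \cite{Tk,DM} for related results. The converse statements in \cite{Tr,P} give analyticity only in some unspecified strip. As P\"oschel observes in \cite{P}, the loss cannot be avoided, because finite-gap potentials have poles.

The loss disappears if one looks at the solutions instead of the coefficient. For a real analytic periodic $Q$, let $h(Q)\in(0,\infty]$ be the supremum of the numbers $h$ such that, \emph{for every $\lambda\in\C$, every solution of \eqref{general} extends meromorphically to the strip $|\Im t|<h$}. For the coupled system and real $q\ne0$, we write $h(q)=h\big(g(u(\cdot,q))\big)$ and
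$$\rho(q)=|q|\,e^{2\pi h(q)/T(q)},\qquad \rho_*=\liminf_{q\to0}\rho(q).$$
Our first result solves problem (I).

\begin{theorem}\label{main}
Consider the estimates

\medskip
\noindent $(B)$ $\quad |C_N|\le M\rho^{-N},\qquad |L_N(q)-C_Nq^N|\le M\Big(\dfrac{|q|}{\rho}\Big)^{N+1}\qquad(N\ge1,\ |q|<\delta).$
\medskip

\begin{itemize}
\item[\rm(i)] They hold with $M=1$ and $\rho=\delta=1/(10A)$.
\item[\rm(ii)] For every $0<\rho<\rho_*$ they hold with suitable $M,\delta>0$. For $\rho>\rho_*$ they fail for every choice of $M,\delta>0$.
\item[\rm(iii)] For every real $q$ with $0<|q|<r$, we have $\displaystyle\limsup_{N\to\infty}|L_N(q)|^{1/N}=|q|/\rho(q)$.
\end{itemize}
\end{theorem}

Part (i) is obtained by combining $(A)$ with the Schwarz lemma. The substance of the theorem lies in (ii) and (iii), which depend on the following sharp form of the theorem of Trubowitz.

\begin{theorem}\label{rate}
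Let $Q$ be real valued, real analytic and $\pi$-periodic. Then the gap lengths of \eqref{general} satisfy
$$\limsup_{N\to\infty}\ell_N^{1/N}=e^{-2h(Q)}.$$
\end{theorem}

No smallness or symmetry is required here. In particular, (iii) remains true at large amplitudes, as long as $u$ is periodic and $f,g$ are analytic along the orbit. The link between meromorphic solutions and \emph{finitely many} gaps is well known, notably from the work of Gesztesy and Weikard \cite{GW} on elliptic potentials. We are not aware of an earlier statement of Theorem \ref{rate}.

The next result solves problem (II).

\begin{theorem}\label{class}
Assume that $g\not\equiv0$. The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $L_N\equiv0$ for all large $N$.
\item[\rm(b)] There is an integer $n_0$ such that \eqref{hill} has at most $n_0$ open gaps for infinitely many $q\in(-r,r)$.
\item[\rm(c)] The pair $(f,g)$ belongs to one of three families.
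\begin{itemize}
\item[\rm(L)] $g'''=\kappa g'$ for some $\kappa\in\R$, and
$$V=2\Big(\frac{g}{g'}\Big)^2\Big(\nu^2+\frac{g}{n(n+1)}\Big),$$
where $n\ge1$ is an integer and $\nu\in\{1,2\}$ is the order of the zero of $g$ at $0$.
\item[\rm(S)] For some real $k\ne0$ and integers $m>n\ge1$,
$$4x+f(x)=\tfrac4k\sinh kx,\quad g(x)=m(m+1)(e^{kx}-1)+n(n+1)(e^{-kx}-1).$$
\item[\rm(T)] For some real $k\neq0$,
$$4x+f(x)=\tfrac{4}{3k}\big(e^{2kx}-e^{-kx}\big),\qquad g=f'.$$
\end{itemize}
\end{itemize}
\end{theorem}

In case (L), equation \eqref{hill} is a Lam\'e equation, covered by the theorem of Ince \cite{In}. Hamiltonians whose normal variational equations are of Lam\'e type were determined by Morales-Ruiz and Sim\'o \cite{MS}. Family (L) contains the examples with finitely many tongues in \cite{MP}, and the pendulum, for which see \cite{KLZ}. In case (S) the coefficient is a Darboux--Treibich--Verdier potential \cite{TV}. In case (T) it is an elliptic two-gap potential with three poles, of the kind studied in \cite{AMM}. Thus the individual potentials are classical, and the point of the theorem is that the list is complete. We assume neither that $g(u(t,q))$ is elliptic nor that $f$ and $g$ extend beyond a neighborhood of $0$. A rigidity result of a similar nature, for linear families of potentials, is due to Veselov \cite{Ve}.

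Together, Theorems \ref{main} and \ref{class} determine $\rho_*$ for polynomial nonlinearities. Following \cite[App.~A]{MP}, let $\psi(\zeta)=\zeta/2+O(\zeta^2)$ be the power series which solves
\begin{equation}\label{psi}
\zeta^2\psi''+\zeta\psi'=\psi+\tfrac14f(\psi),
\end{equation}
and let $R_f$ be its radius of convergence.

\begin{theorem}\label{poly}
Let $f$ and $g$ be nonzero polynomials. There are finitely many tongues if and only if, for some real $\alpha\neq0$ and some integer $n\ge1$, either
$$f=\alpha x^2\quad\text{and}\quad g=\tfrac{n(n+1)}{12}f',$$
or
$$f\in\Big\{\alpha x^3,\ \alpha x^2+\tfrac{\alpha^2}{18}x^3\Big\}\quad\text{and}\quad g=\tfrac{n(n+1)}{6}f'.$$
In these cases $\rho_*=\infty$. In all other cases $\rho_*=R_f<\infty$, whatever $g$ is.
\end{theorem}

The exceptional pairs are exactly those found in Examples 1, 2 and 4 of \cite{MP}.

The paper is organized as follows. Section 2 proves Theorem \ref{rate}, first the direct and then the inverse estimate. Section 3 proves Theorem \ref{main}. Section 4 is devoted to Theorem \ref{class}. Section 5 contains the proof of Theorem \ref{poly} and some examples. A residue computation is deferred to Appendix A.

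\section{The Hill equation with analytic coefficient}

Let $Q$ be as in Theorem \ref{rate}. We denote by $\lambda_0<a_1\le b_1<a_2\le b_2<\cdots$ the periodic and anti-periodic eigenvalues of \eqref{general}, so that $\ell_N=b_N-a_N$. After adding a constant to $Q$, we may assume that $\lambda_0=0$. Let $c(t,\lambda)$ and $s(t,\lambda)$ be the solutions with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$, and let $D(\lambda)=\frac12(c(\pi,\lambda)+s'(\pi,\lambda))$.

We use the following standard facts \cite{MW,Ma,PT}. We have $a_N,b_N=N^2+O(1)$. The zeros $\mu_N$ of $s(\pi,\cdot)$ are simple, $\mu_N\in[a_N,b_N]$, and
\begin{equation}\label{products}
s(\pi,\lambda)=\pi\prod_{N\ge1}\frac{\mu_N-\lambda}{N^2},\qquad
D(\lambda)^2-1=-\pi^2\lambda\prod_{N\ge1}\frac{(a_N-\lambda)(b_N-\lambda)}{N^4}.
\end{equation}
For $\lambda=k^2\to\infty$ in $\C$,
\begin{equation}\label{asym}
c(\pi,\lambda),\ s'(\pi,\lambda)=\cos k\pi+O\Big(\frac{e^{\pi|\Im k|}}{|k|}\Big),\quad
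s(\pi,\lambda)=\frac{\sin k\pi}{k}+O\Big(\frac{e^{\pi|\Im k|}}{|k|^2}\Big).
\end{equation}
By the Cauchy inequalities it follows that, uniformly for $\lambda\in[a_N,b_N]$,
\begin{equation}\label{deriv}
\partial_\lambda s(\pi,\lambda)=\frac{(-1)^N\pi}{2N^2}(1+o(1)),\qquad \partial_\lambda^2\big(D(\lambda)^2\big)=O(1).
\end{equation}

\subsection{Proof of Theorem \ref{rate}: Direct problem}

Since $Q=-z''/z-\lambda$, the function $Q$ is meromorphic for $|\Im t|<h(Q)$. Take $0<h<h(Q)$ such that $Q$ has no pole on the line $\Im t=h$. This excludes only a discrete set of values of $h$. We shall prove that
\begin{equation}\label{upper}
\ell_N=O(N^2e^{-2Nh}),
\end{equation}
which gives $\limsup\ell_N^{1/N}\le e^{-2h(Q)}$.

Choose $t_0$ with $\Im t_0=h$ such that the segment $[0,t_0]$ avoids the poles. Let $\lambda=k^2$ be either $a_N$ or $b_N$. Let $z$ be a real eigenfunction, normalized by $z(0)=\cos\theta$, $z'(0)=k\sin\theta$ for some real $\theta$. Along the path $[0,t_0]\cup[t_0,t_0+\pi]$ we have
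$$z(t)=\cos(kt-\theta)-\frac1k\int_0^t\sin k(t-y)\,Q(y)z(y)\,dy .$$
The imaginary part does not decrease along the path, so $|\sin k(t-y)|\le e^{k\Im(t-y)}$. Gronwall's lemma gives $z(t)=\cos(kt-\theta)+O(k^{-1}e^{k\Im t})$. Hence $|z|\ge\frac14e^{kh}$ on $[t_0,t_0+\pi]$ when $N$ is large.

Let $w$ be a solution with $zw'-z'w=1$. With $\varepsilon=(-1)^N$ and some constant $b$,
$$z(t+\pi)=\varepsilon z(t),\qquad w(t+\pi)=\varepsilon w(t)+bz(t).$$
Both solutions are meromorphic in the strip, so these identities hold there. Since $(w/z)'=z^{-2}$, we obtain
$$\varepsilon b=\frac wz(t_0+\pi)-\frac wz(t_0)=\int_{t_0}^{t_0+\pi}\frac{dt}{z(t)^2}=O(e^{-2Nh}).$$
On the other hand $s=z(0)w-w(0)z$, so that $s(\pi,\lambda)=bz(0)^2=O(e^{-2Nh})$. By \eqref{deriv}, $|\lambda-\mu_N|=O(N^2e^{-2Nh})$. This holds at both ends of the gap, and \eqref{upper} follows.

\subsection{Proof of Theorem \ref{rate}: Inverse problem}

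We now assume that $\ell_N=O(e^{-2Nh})$ for some $h>0$, and we prove that $h(Q)\ge h$. The idea is to continue the Gelfand--Levitan equation to complex times. For the representation of the Weyl function as a Laplace transform, compare \cite{Si}. For a related use of inverse theory with one-sided complex potentials, see \cite{Gas}.

Let $\lambda=-\kappa^2$ with $\kappa>0$ large. Then $D>1$ and $s(\pi)>0$. The Floquet solution with multiplier $D-\sqrt{D^2-1}\in(0,1)$ is
\begin{equation}\label{weyl}
z_*=c-m(\kappa)s,\qquad m(\kappa)=\frac{\sqrt{D^2-1}}{s(\pi)}+\frac{c(\pi)-s'(\pi)}{2s(\pi)}.
\end{equation}
It tends to $0$ at $+\infty$. The maximum principle therefore gives
\begin{equation}\label{decay}
0\le z_*(t)\le\exp\Big(-t\sqrt{\kappa^2-\|Q\|_\infty}\,\Big)\qquad(t\ge0).
\end{equation}
We write $\widehat\Phi(\kappa)=\int_0^\infty e^{-\kappa y}\Phi(y)\,dy$.

\begin{lemma}\label{laplace}
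There is a function $\Phi$, holomorphic for $|\Im y|<2h$ and of at most exponential growth on $[0,\infty)$, such that $m(\kappa)/\kappa=1+\widehat\Phi(\kappa)$ for large $\kappa$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$ let $s_0(y,\lambda)=\sin(\sqrt\lambda\,y)/\sqrt\lambda$. Its Laplace transform is $(\kappa^2+\lambda)^{-1}$, and $|s_0(y,\lambda)|\le|y|e^{\sqrt\lambda|\Im y|}$. Therefore
$$\phi(y)=\frac12\sum_{N\ge1}\Big(\int_{\mu_N}^{a_N}+\int_{\mu_N}^{b_N}\Big)s_0(y,\lambda)\,d\lambda$$
is holomorphic for $|\Im y|<2h$, and it is $O(y)$ on the positive axis. By \eqref{products},
$$\frac{\sqrt{D^2-1}}{\kappa\,s(\pi)}=\prod_{N\ge1}\frac{\sqrt{(\kappa^2+a_N)(\kappa^2+b_N)}}{\kappa^2+\mu_N}=\exp\widehat\phi(\kappa)=1+\widehat{\Phi}_1(\kappa).$$
Here $\Phi_1=\sum_{j\ge1}\phi^{*j}/j!$, and the convolutions are taken along the segment $[0,y]$. We have $|\phi^{*j}(y)|\le\max_{[0,y]}|\phi|^j\,|y|^{j-1}/(j-1)!$, so $\Phi_1$ is holomorphic in the same strip. On the positive axis, $|\phi(y)|\le Ce^y$ implies $|\Phi_1(y)|\le Ce^{(C+1)y}$.

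We turn to the last term of \eqref{weyl}, as a function of $\lambda$. At $\lambda=\mu_N$ we have $c(\pi)s'(\pi)=1$, and so $\frac14(c(\pi)-s'(\pi))^2=D^2-1$. This quantity is $O(\ell_N^2)$ by \eqref{deriv}, because $D^2-1$ vanishes at $a_N$ and $b_N$. The residue at $\mu_N$ is therefore $O(N^2\ell_N)$. By \eqref{asym}, the term is uniformly bounded on the circles $|\lambda|=(N+\frac12)^2$ for large $N$. Liouville's theorem gives
$$\frac{c(\pi)-s'(\pi)}{2s(\pi)}=\sigma_0+\sum_{N\ge1}\frac{\sigma_N}{\kappa^2+\mu_N},\qquad\sigma_N=O(N^2\ell_N).$$
It remains to set $\Phi(y)=\Phi_1(y)+\sigma_0+\sum_{N\ge1}\sigma_N\int_0^ys_0(v,\mu_N)\,dv$.
\end{proof}

We recall the transformation operator \cite[Th.~1.2.1]{Ma}. There is a continuous kernel $K$ such that, for $t\ge 0$ and all $\kappa\in\C$,
\begin{equation}\label{transf}
e(t,\kappa):=c(t,-\kappa^2)-\kappa\,s(t,-\kappa^2)=e^{-\kappa t}+\int_{-t}^tK(t,y)e^{-\kappa y}\,dy .
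\end{equation}

\begin{lemma}\label{GL}
For $t>0$ and $|y|\le t$,
$$K(t,y)+\frac12\int_{-t}^y\Phi(y-v)\big[K(t,v)-K(t,-v)\big]\,dv=\frac12\Phi(t+y).$$
\end{lemma}

\begin{proof}
Fix $t$, and let $H(y)$ be the left-hand side minus the right-hand side. By \eqref{weyl} and Lemma \ref{laplace},
$$z_*(t)=e(t,\kappa)-\tfrac12\widehat\Phi(\kappa)\big[e(t,-\kappa)-e(t,\kappa)\big].$$
We insert \eqref{transf} and write the products of Laplace transforms as transforms of convolutions. This gives
$$z_*(t)=\int_{-t}^tH(y)e^{-\kappa y}\,dy+O(e^{-\kappa t})\qquad(\kappa\to+\infty).$$
By \eqref{decay}, the entire function $\Theta(\kappa)=\int_{-t}^tH(y)e^{\kappa(t-y)}dy$ is bounded on the positive axis. It is of exponential type, and it is bounded for $\Re\kappa\le0$. The Phragm\'en--Lindel\"of theorem, applied in the two right quadrants, shows that $\Theta$ is bounded, hence constant. As it tends to $0$ at $-\infty$, it vanishes. Thus $H=0$.
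\end{proof}

Set $k_t(a)=K(t,ta)$ for $a\in[-1,1]$. Lemma \ref{GL} reads
$$(I+\mathcal K_t)k_t=\tfrac12\Phi(t(1+\cdot)),\qquad
(\mathcal K_t\varphi)(a)=\frac t2\int_{-1}^a\Phi(t(a-b))\big[\varphi(b)-\varphi(-b)\big]\,db .$$
The operator $\mathcal K_t$ is compact on $C[-1,1]$, and $\mathcal K_0=0$. Both $\mathcal K_t$ and the right-hand side are holomorphic in $t$ for $|\Im t|<h$. By the analytic Fredholm theorem, $t\mapsto k_t$ extends from small $t>0$ to a meromorphic function in this strip. The same is then true of
\begin{align*}
c(t,-\kappa^2)&=\cosh\kappa t+t\int_{-1}^1k_t(a)\cosh(\kappa ta)\,da,\\
s(t,-\kappa^2)&=\frac{\sinh\kappa t}{\kappa}+t\int_{-1}^1k_t(a)\frac{\sinh(\kappa ta)}{\kappa}\,da,
\end{align*}
for every $\kappa\in\C$, with the obvious meaning at $\kappa=0$. Hence $h(Q)\ge h$, and Theorem \ref{rate} is proved. \hfill$\square$

\section{Proof of Theorem \ref{main}}

We first continue all the functions $L_N$ to one complex disc. We then apply Theorem \ref{rate} for real $q$, and use subharmonicity to make the estimate uniform.

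\subsection{The solution of equation \eqref{osc} for complex amplitudes}

Let $\mathcal A$ be the Banach algebra of complex series $U=\sum_{k\ge0}U_k\cos2k\tau$, with the norm $\|U\|=\sum|U_k|$.

\begin{lemma}\label{complex}
There are holomorphic functions $U(\cdot,q)\in\mathcal A$ and $\Omega(q)\in\C$ on the disc $|q|<r$ such that $\Omega(0)=1$,
$$\|U-\cos2\tau\|\le\tfrac17,\qquad|\Omega-1|\le\tfrac17,$$
and, for real $q$, $u(t,q)=qU(\omega t,q)$ with $\omega=\sqrt{\Omega(q)}=\pi/T(q)$.
\end{lemma}

\begin{proof}
Replacing $u$ by $Au$, we may assume that $A=1$. For $|q|<\frac1{10}$ and $\|U-\cos2\tau\|<\frac12$, set
$$F=\frac{f(qU)}q=\sum_{k\ge0}F_k\cos2k\tau,\qquad\Omega=1+\frac{F_1}{4U_1},$$
$$\mathcal T(U,q)=\cos2\tau+\sum_{k\ne1}\frac{F_k}{4k^2\Omega-4}\,(\cos2k\tau-\cos2\tau).$$
Then $\|F\|\le|q|\|U\|^2/(1-|q|\|U\|)\le\frac9{34}$ and $|\Omega-1|\le\frac9{68}<\frac17$. Hence $|4k^2\Omega-4|\ge4$ for $k\ne1$, and $\|\mathcal T-\cos2\tau\|\le\frac9{68}<\frac17$.

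The map $\mathcal T$ is holomorphic. By the Cauchy inequality, its derivative in $U$ has norm at most $\frac17\big/(\frac12-\frac17)=\frac25$ on the ball $\|U-\cos2\tau\|\le\frac17$. So $\mathcal T$ is a contraction of this ball. Its fixed point is a uniform limit of holomorphic functions of $q$, and it is real for real $q$.

At the fixed point $U(0)=1$, and $(4k^2\Omega-4)U_k=F_k$ for all $k$. This means that $\Omega U''+4U+f(qU)/q=0$. Since $U_1\ne0$, the least period of $U$ is $\pi$.
\end{proof}

\subsection{The Hill equation}

In the time $\tau=\omega t$, equation \eqref{hill} takes the form \eqref{general}, with $\lambda=\beta/\Omega$ and with coefficient $G=g(qU)/\Omega$. For $|q|<r$ we have $A\|qU\|\le\frac4{35}$. Consequently
$$\|g(qU)\|\le\tfrac4{31},\qquad\|G\|\le\tfrac{14}{93}<\tfrac12 .$$

The numbers $\beta_N^\pm/\Omega$ are the eigenvalues of $-d^2/d\tau^2-G$ on $[0,\pi]$, with Neumann $(+)$ and Dirichlet $(-)$ conditions. For $G=0$ these operators are self-adjoint, with simple eigenvalues $N^2$ at mutual distance at least $1$. By the perturbation theory of isolated eigenvalues \cite[ch.~VII]{K}, each operator has exactly one eigenvalue within distance $\|G\|$ of $N^2$, and it is holomorphic for $|q|<r$. Thus every $L_N$ is holomorphic in this disc, and $|L_N|\le2|\Omega|\|G\|<\frac12$.

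By $(A)$, the quotient $L_N(q)/q^N$ is holomorphic and equals $C_N$ at $0$. The maximum principle and the Schwarz lemma give
\begin{equation}\label{schwarz}
\Big|\frac{L_N(q)}{q^N}\Big|\le\frac1{2r^N},\qquad\Big|\frac{L_N(q)}{q^N}-C_N\Big|\le\frac{|q|}{r^{N+1}}\qquad(|q|<r).
\end{equation}
This is part (i). For real $q$, the gap lengths of the rescaled equation are $|L_N(q)|/\Omega(q)$, and $h(G)=\omega h(q)$. Hence part (iii) follows from Theorem \ref{rate}.

\subsection{Conclusion of the proof of Theorem \ref{main}}

If $(B)$ holds, then $\limsup|L_N(q)|^{1/N}\le|q|/\rho$ for $|q|<\delta$. By (iii), $\rho(q)\ge\rho$ for these $q$, and so $\rho_*\ge\rho$.

Conversely, let $\rho<\rho_*$. By (i) we may assume that $\rho>r$. Choose $\rho<\rho_2<\rho_1<\rho_*$, and $\delta_1<r$ such that $\rho(q)\ge\rho_1$ for real $0<|q|\le\delta_1$. We argue as in the lemma of Hartogs. The functions
$$v_N(q)=\frac1N\log\Big|\frac{L_N(q)}{q^N}\Big|$$
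are subharmonic, or identically $-\infty$, in $|q|<r$. By \eqref{schwarz}, $v_N\le-\log r$. By (iii), $\limsup v_N(q)\le-\log\rho_1$ for real $0<|q|\le\delta_1$.

For non-real $q$ with $|q|<\delta_1$, let $\theta(q)$ be the harmonic measure at $q$ of the semicircle, in the upper or lower half-disc of radius $\delta_1$ which contains $q$. Fatou's lemma gives
$$\limsup_{N\to\infty}v_N(q)\le-\log\rho_1+\theta(q)\log(\rho_1/r).$$
Since $\theta(q)\to0$ as $q\to0$, there is $\delta>0$ such that $\limsup v_N\le-\log\rho_2$ at every point of the circle $|q|=2\delta$. The Poisson kernel of this circle is at most $3$ on $|q|\le\delta$. Hence
$$\sup_{|q|\le\delta}v_N+\log\rho_2\le\frac3{2\pi}\int_0^{2\pi}\big(v_N(2\delta e^{i\varphi})+\log\rho_2\big)^+d\varphi,$$
and the right-hand side tends to $0$ by dominated convergence.

So $v_N\le-\log\rho$ on $|q|\le\delta$ for all large $N$. It follows that $|L_N(q)/q^N|\le M_0\rho^{-N}$ on this disc for all $N$, with some constant $M_0$. By the Schwarz lemma, $|L_N(q)/q^N-C_N|\le2M_0\rho^{-N}|q|/\delta$. This proves $(B)$. \hfill$\square$

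\section{Existence of finitely many tongues}

In this section we prove Theorem \ref{class}. From now on a dot denotes $d/dt$, and a prime or $\partial$ denotes $d/dx$. We write
$$E=V(q),\qquad p=\dot u,\qquad Q(t)=g(u(t,q)),\qquad\text{so that}\quad p^2=2(E-V(u)).$$

It is clear that (a) implies (b). The proof that (b) implies (c) has three steps. The dependence on the energy forces $g$ to be an exponential polynomial. This in turn forces $Q$ to be elliptic. Finally, the local conditions at the poles of $Q$ leave only the three families.

\subsection{Known results and a preliminary lemma}

We use the following classical results on the equation $\ddot z+(\beta+Q)z=0$. Whenever gaps are mentioned, $Q$ is real, smooth and periodic on $\R$.

\medskip
\noindent (F1) (See \cite{DMN}.) Suppose that exactly $n$ gaps are open. Let $\Delta(\beta)=\prod_{j=0}^{2n}(\beta-e_j)$, where the $e_j$ are the $2n+1$ distinct ends of the spectral bands. Then there is a polynomial
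$$R(t,\beta)=\prod_{j=1}^n(\beta-\mu_j(t))=\sum_{j=0}^nR_j(t)\beta^{n-j},$$
with smooth coefficients and with one root in the closure of each open gap, such that
\begin{equation}\label{quadratic}
2R\ddot R-\dot R^2+4(\beta+Q)R^2=4\Delta(\beta).
\end{equation}
Differentiation gives
\begin{equation}\label{third}
\dddot R+4(\beta+Q)\dot R+2\dot QR=0.
\end{equation}
Conversely, if a monic polynomial in $\beta$ of degree $n$ solves \eqref{third}, then at most $n$ gaps are open.

\medskip
\noindent (F2) (Duistermaat and Gr\"unbaum \cite{DG}.) If all solutions are meromorphic near a pole $t_0$ of $Q$ for every $\beta$, then for some integer $m\ge1$
$$Q(t_0+\tau)=-\frac{m(m+1)}{\tau^2}+c_0+c_2\tau^2+\dots+c_{2m}\tau^{2m}+O(\tau^{2m+1}).$$
In particular, $(Q-c)^j$ has zero residue at $t_0$ for $1\le j\le m+1$ and every constant $c$.

\medskip
\noindent (F3) (Gesztesy and Weikard \cite{GW}.) If $Q$ is an elliptic function, and all solutions are meromorphic in $\C$ for every $\beta$, then only finitely many gaps are open. This includes the potentials $-n(n+1)\wp(t+t_1)$ of \cite{In}. It also includes the potentials $-m(m+1)\wp(t+t_1)-n(n+1)\wp(t+t_1+\varpi)$ of \cite{TV}, where $m,n$ are positive integers and $\varpi$ is a half-period.

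\medskip
We also need an elementary fact.

\begin{lemma}\label{blowup}
Let $\Pi$ be a polynomial of degree at least $3$. There are constants $C_0,K_0$ with the following property. If $v$ is holomorphic for $|t-t_1|<\delta$, solves $\dot v^2=\Pi(v)$, and $|v(t_1)|\ge K_0$, then $\delta\le C_0|v(t_1)|^{-1/2}$. The constants can be chosen uniformly when the constant term of $\Pi$ varies in a bounded set. In particular, every entire solution is constant.
\end{lemma}

\begin{proof}
Choose $c,K_0>0$ such that $|\Pi(w)|\ge c|w|^3$ for $|w|\ge K_0$. Let $w$ run along the ray from $v(t_1)$ to infinity. Set $t(w)=t_1+\int_{v(t_1)}^w\Pi^{-1/2}$, with the root initially equal to $\dot v(t_1)$. This path has length at most $C_0|v(t_1)|^{-1/2}$, and $v(t(w))=w$ as long as the path stays in the disc. If $\delta$ exceeded this length, $v$ would be unbounded on a compact subset of the disc. An entire solution is therefore bounded by $K_0$.
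\end{proof}

\subsection{Dependence on the energy}

Assume (b). Then there are an integer $n$ and an infinite set $\mathcal E$ of positive energies at which exactly $n$ gaps are open. Since $Q$ is not constant, \eqref{third} shows that $n\ge1$.

An \emph{exponential polynomial} is a finite sum of terms $c\,x^je^{kx}$, with $c,k\in\C$ and integers $j\ge0$.

\begin{lemma}\label{exppoly}
Let $W$ be a primitive of $V$. Then $g$ and $Wg'$ are exponential polynomials.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of holomorphic functions on $|x|<1/A$. If we put $y(u(t))$ in place of $R$, with $y\in\mathcal O$, the left-hand side of \eqref{third} becomes
$$p\,\big(2Ey'''+4\beta y'+\mathcal My\big),\qquad
\mathcal My=-2Vy'''-3V'y''+(4g-V'')y'+2g'y .$$
Define polynomials $P_j\in\mathcal O[E]$ by
$$P_0=1,\qquad4P_{j+1}'=-2EP_j'''-\mathcal MP_j,\qquad P_{j+1}|_{x=0}=0 .$$
For $E\in\mathcal E$, compare the powers of $\beta$ in \eqref{third}. By induction, $R_j=\sum_{i\le j}c_iP_{j-i}(u(t))$ with constants $c_i$ and $c_0=1$. The coefficient of $\beta^0$ then gives
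\begin{equation}\label{dependence}
\sum_{i=0}^nc_iP'_{n+1-i}=0 .
\end{equation}

The coefficients of $P_1',\dots,P_{n+1}'$ span a finite-dimensional subspace of $\mathcal O$. In a basis of this subspace, \eqref{dependence} says that a matrix with polynomial entries in $E$ has rank at most $n$ for infinitely many $E$. Its rank over $\C(E)$ is therefore at most $n$. So \eqref{dependence} holds identically in $E$ with polynomials $c_i(E)$ which are not all zero. Then
$$Y=\sum_{j=0}^n\beta^{n-j}\sum_{i\le j}c_i(E)P_{j-i}\in\mathcal O[E,\beta]$$
is nonzero, as one sees at $x=0$, and it solves $2EY'''+4\beta Y'+\mathcal MY=0$.

Write $Y=Y_0+Y_1+Y_2+\cdots$, where the $Y_i$ are homogeneous in $(E,\beta)$ of consecutive decreasing degrees and $Y_0\ne0$. We separate the degrees in the equation and then set $E=1$. With $\mathcal D=2\partial^2+4\beta$, we obtain in $\mathcal O[\beta]$
\begin{equation}\label{chain}
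\mathcal DY_0'=0,\qquad\mathcal DY_1'=-\mathcal MY_0,\qquad\mathcal DY_2'=-\mathcal MY_1 .
\end{equation}
The operator $\mathcal D$ raises the degree in $\beta$, so it is injective. Hence $Y_0=\chi(\beta)$ is a nonzero polynomial with constant coefficients, and $y=Y_1'$ satisfies
\begin{equation}\label{y}
\mathcal Dy=-2\chi(\beta)g'.
\end{equation}

Define the linear map $\mathcal S:\mathcal O[\beta]\to\mathcal O$ by $\mathcal S(\beta^jv)=(-\partial^2/2)^jv$. Then $\mathcal S\mathcal D=0$. Applying $\mathcal S$ to \eqref{y}, we get $\chi(-\partial^2/2)g'=0$. So $g$ is an exponential polynomial. Solving \eqref{y} from the highest power of $\beta$ downwards, we see that the coefficients of $y$ are linear combinations of derivatives of $g$. Thus the coefficients of $y$ and $Y_1$ are exponential polynomials.

Finally, \eqref{y} gives $\mathcal D(Wy)=-2\chi Wg'+4Vy'+2V'y$. Differentiating, we find
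$$\mathcal MY_1=-\tfrac12\mathcal D\big((Wy)'\big)-\chi\,(Wg')'+4gy+2g'Y_1 .$$
By \eqref{chain}, $\mathcal S\mathcal MY_1=0$. Therefore
$$\chi(-\partial^2/2)(Wg')'=\mathcal S(4gy+2g'Y_1).$$
This is a linear equation with constant coefficients whose right-hand side is an exponential polynomial. Hence $Wg'$ is an exponential polynomial.
\end{proof}

Let $k_1,\dots,k_d$ be a $\Z$-basis of the group generated by the exponents of $g$ and $Wg'$. The functions $x,e^{k_1x},\dots,e^{k_dx}$ are algebraically independent. The field
$$\mathbb K=\C(x,e^{k_1x},\dots,e^{k_dx})$$
is closed under $\partial$, and by Lemma \ref{exppoly} it contains $g$ and $V$.

\subsection{The coefficient is an elliptic function}

The next proof adapts the argument of de Franchis \cite{dF} on double covers of the plane.

\begin{lemma}\label{elliptic}
For $E\in\mathcal E$, the function $Q$ is elliptic, and $\C(Q,\dot Q^2)=\C(\wp)$ for the Weierstrass function $\wp(t)$ of some lattice.
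\end{lemma}

\begin{proof}
We identify $\mathbb K$ with a field of functions of $t$ through $x=u(t)$. For $y,\tilde y\in\mathbb K$ we have $\dot y=py'$. Hence $\ddot y$ and $\dot y\,\dot{\tilde y}$ belong to $\mathbb K$. The coefficient of $\beta^{2n+1-j}$ in \eqref{quadratic} expresses $8R_j$ through $Q$, the earlier coefficients $R_i$, and terms of this form. By induction, $R\in\mathbb K[\beta]$. For $j=1$ we get $Q=2\sum\mu_j-\sum e_j$.

Set $w_j=\frac12\dot R(t,\beta)|_{\beta=\mu_j}=\frac p2R'(\mu_j)$. By \eqref{quadratic},
\begin{equation}\label{dubrovin}
w_j^2=-\Delta(\mu_j),\qquad\dot\mu_j=-\frac{2w_j}{\prod_{l\ne j}(\mu_j-\mu_l)}.
\end{equation}
We have $w_j\not\equiv0$. Otherwise $\mu_j$ would be a constant $e$, and \eqref{quadratic} would show that $(\beta-e)^2$ divides $\Delta$.

The functions $p,\mu_j,w_j$ are algebraic over $\mathbb K$. We regard them as algebraic functions on the projective space $\mathbb P^{d+1}$, whose affine coordinates are the $d+1$ generators of $\mathbb K$. Consider the forms
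$$\eta_i=\sum_{j=1}^n\frac{\mu_j^{i-1}\,d\mu_j}{w_j},\qquad1\le i\le n .$$
Each summand is the pull-back, by $(\mu_j,w_j)$, of a holomorphic differential on the compact Riemann surface $\Gamma$ of $w^2=-\Delta(\beta)$, which has genus $n$. The form $p\,\eta_i=2\sum_j\mu_j^{i-1}d\mu_j/R'(\mu_j)$ is symmetric in the roots of $R$, so its coefficients lie in $\mathbb K$. Since $p^2\in\mathbb K$, each product $\eta_i\wedge\eta_l$ is a rational $2$-form on $\mathbb P^{d+1}$.

This $2$-form has no poles. Indeed, near a generic point of any hypersurface, choose coordinates in which the hypersurface is $y_0=0$. A suitable substitution $y_0=\zeta^e$ turns every $(\mu_j,w_j)$ into a holomorphic map to $\Gamma$, so the form becomes holomorphic. Such a substitution cannot remove a pole of a differential form along $y_0=0$. Projective space has no nonzero holomorphic $2$-forms, and hence $\eta_i\wedge\eta_l=0$ for all $i,l$.

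The $\mu_j$ are distinct, so the Vandermonde determinant shows that $d\mu_j\wedge d\mu_l=0$ for all $j,l$. Therefore $\C(\mu_1,w_1,\dots,\mu_n,w_n)$ has transcendence degree $1$. By \eqref{dubrovin} it contains $Q$ and $\dot Q$. On the corresponding compact Riemann surface, $\eta_n$ is a holomorphic differential. By \eqref{dubrovin} and Lagrange's identity,
$$\sum_j\frac{\mu_j^{n-1}\dot\mu_j}{w_j}=-2,\qquad\text{that is,}\qquad\eta_n=-2\,\frac{dQ}{\dot Q}.$$
It follows that $dQ/\dot Q$ is a nonzero holomorphic differential on the compact Riemann surface $Z$ of the subfield $\C(Q,\dot Q)$. So $Z$ has genus at least $1$.

By Theorem \ref{rate}, $h(Q)=\infty$, and $Q$ is meromorphic in $\C$. Thus $t\mapsto(Q,\dot Q)$ is a nonconstant holomorphic map $\C\to Z$. By Picard's theorem, $Z$ has genus $1$. The map pulls $dQ/\dot Q$ back to $dt$, so it is the universal covering. Hence $\C(Q,\dot Q)$ is the field of all elliptic functions of some lattice. The subfield $\C(Q,\dot Q^2)$ has index at most $2$ and consists of even functions. It must therefore be $\C(\wp)$.
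\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{class}: Necessity}

We have $\dot Q^2=2g'^2(E-V)$. Lemma \ref{elliptic}, for two values of $E$, shows that
$$\mathbb F=\C(g,g'^2,g'^2V)\subset\mathbb K$$
is a finite extension of $\C(g)$. By the primitive element theorem, $\mathbb F=\C(g,g'^2(E-V))$ for all but finitely many $E$. We remove the exceptions from $\mathcal E$.

By Lemma \ref{elliptic}, we then have $\mathbb F=\C(\xi)$ for some function $\xi(x)$ which is meromorphic in $\C$. Moreover, for every $E\in\mathcal E$, the function $X(t)=\xi(u(t))$ is a M\"obius transform of a Weierstrass function. Consequently
$$\dot X^2=\Pi_E(X)=a_4X^4+a_3X^3+a_2X^2+a_1X+a_0,$$
where $\Pi_E$ has degree $3$ or $4$ and simple roots. This means that $2\xi'^2(E-V)=\Pi_E(\xi)$. Using two values of $E$, we find polynomials $S,S_0$ of degree at most $4$ such that
\begin{equation}\label{S}
\xi'^2=S(\xi),\qquad V=-\frac{S_0(\xi)}{2S(\xi)},\qquad\Pi_E=2ES+S_0 .
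\end{equation}
All this remains true if $\xi$ is replaced by a M\"obius transform of $\xi$.

Write $g=\mathcal G(\xi)$ with $\mathcal G$ rational. Since $g$ is entire, $\xi$ omits the poles of $\mathcal G$. By Picard's theorem there are one or two of them. We place one at $\infty$ and the other, if present, at $0$. Then $\xi$ is entire, and Lemma \ref{blowup} gives $\deg S\le2$. In particular, $a_3$ and $a_4$ do not depend on $E$.

Since $h(Q)=\infty$, (F2) applies at every pole of $Q=\mathcal G(X)$. Thus all the poles of $Q$ are double, and $\mathcal G(X)=\sum_{j=-2}^2g_jX^j$. Let $m\ge1$ be the integer given by (F2) at a pole $t_0$ of $X$. If $a_4=0$, then $X\sim4a_3^{-1}(t-t_0)^{-2}$, and so
\begin{equation}\label{cubic}
g_2=0,\qquad g_1=-\tfrac14m(m+1)a_3 .
\end{equation}
If $a_4\ne0$, then $X^2\sim a_4^{-1}(t-t_0)^{-2}$. Put $b_i=a_{4-i}/a_4$. The leading term of $Q$, and the vanishing of the residues of $Q$ and $Q^2$ (see Appendix A), give
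\begin{equation}\label{quartic}
g_2=-m(m+1)a_4,\qquad2g_1=b_1g_2,\qquad32g_{-1}=(8b_3-4b_1b_2+b_1^3)\,g_2 .
\end{equation}
We shall use several times that $\mathcal G,S,S_0$ cannot all be even. Otherwise \eqref{S} would give $\mathbb F\subset\C(\xi^2)$.

\medskip
\noindent\emph{Case 1: $\mathcal G$ is a polynomial.} Suppose that $a_4\ne0$. After a translation of $\xi$, we have $g_1=0$. Then \eqref{quartic} gives $b_1=b_3=0$ for all $E\in\mathcal E$. So $\mathcal G,S,S_0$ are even, which is impossible.

Hence $a_4=0$, $\mathcal G$ has degree $1$, and we may take $\xi=g$. From $g'^2=S(g)$ we get $g'''=\kappa g'$, and $\kappa$ is real. The zero of $g$ at the origin has order $\nu\le2$, since $g\not\equiv0$. As $x\to0$, we have $S_0(g)=-2g'^2V\sim-4\nu^2g^2$. Together with \eqref{cubic}, this gives
$$S_0(g)=-4\nu^2g^2-\frac4{m(m+1)}\,g^3 .$$
This is family (L).

\medskip
\noindent\emph{Case 2: $\mathcal G$ has poles at $0$ and $\infty$.} Now $1/\xi$ is entire as well. The polynomial which corresponds to $S$ for $1/\xi$ is $X^4S(1/X)$, and it must also have degree at most $2$. Hence $S=k^2X^2$ with $k\ne0$, and after scaling $\xi=e^{kx}$. Among the $a_i$, only $a_2$ depends on $E$, and it does so injectively.

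The change $\xi\mapsto1/\xi$ exchanges $a_i$ with $a_{4-i}$ and $g_j$ with $g_{-j}$. So \eqref{cubic} and \eqref{quartic} have mirror versions at the zeros of $X$. If $a_4\ne0$, the last relation in \eqref{quartic} holds for infinitely many values of $b_2$. Thus
\begin{equation}\label{reduced}
a_3=g_1=0,\qquad4g_{-1}=b_3g_2 .
\end{equation}
Up to the change $\xi\mapsto1/\xi$, there are three possibilities.

\smallskip
If $a_0a_4\ne0$, then \eqref{reduced} and its mirror version show that $\mathcal G,S,S_0$ are even. This is impossible.

\smallskip
If $a_0=a_4=0$, then $V=-(a_3\xi+a_1/\xi)/(2k^2)+{\rm const}$. The conditions $V'(0)=0$ and $V''(0)=4$ give $a_1=a_3=-4$. So $V'=\frac4k\sinh kx$. By \eqref{cubic} and its mirror version, $g$ has the form stated in (S), with integers $m,n\ge1$. We have $m\ne n$, since otherwise $\mathbb F\subset\C(\xi+1/\xi)$. Then $k$ is real, because $g'(0)$ is real. Changing the sign of $k$ if necessary, we obtain $m>n$. This is family (S).

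\smallskip
If $a_4\ne0$ and $a_0=0$, then $a_1\ne0$, because $\Pi_E$ has simple roots. Also $g_{-2}=0$, by the mirror version of \eqref{cubic}. By Appendix A, the residue of $(Q-g_0)^3$ at a pole of $X$ is a nonzero multiple of $b_2b_3$. This vanishes for at most one $E$, so (F2) forces $m=1$. Hence $g_2=-2a_4$ and $g_{-1}=-a_1/2$. From $V=-(a_4\xi^2+a_1/\xi)/(2k^2)+{\rm const}$ we get
$$V''=g_2\xi^2+g_{-1}/\xi=g+{\rm const},$$
that is, $g=f'$. The conditions on $V$ at $0$ give $a_1=2a_4=-\frac83$. Finally, $k=g'(0)/4$ is real. This is family (T).

\subsection{Conclusion of the proof of Theorem \ref{class}: Sufficiency}

It is enough to show that only finitely many gaps are open for each small $q\neq0$. Indeed, there is then an $N_0$ such that, for uncountably many $q$, we have $L_N(q)=0$ for all $N>N_0$. Since the $L_N$ are holomorphic for $|q|<r$, condition (a) follows.

\smallskip
In case (L), $g'^2=S(g)$ for a polynomial $S$ of degree at most $2$, and
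$$\dot Q^2=2ES(Q)-4\nu^2Q^2-\frac4{n(n+1)}Q^3 .$$
The maximum and the minimum of the nonconstant periodic function $Q$ are simple roots of this cubic, so all three roots are simple. Thus $Q={\rm const}-n(n+1)\wp(t+t_1)$, and (F3) applies.

\smallskip
In case (S), both $X=e^{ku}$ and $1/X$ solve
$$\dot X^2=-4X^3+(2k^2E+8)X^2-4X,$$
and the roots of this cubic are simple. Hence $X={\rm const}-\wp(t+t_1)$. The zeros of $X$ are double, so $1/X={\rm const}-\wp(t+t_1+\varpi)$ for a half-period $\varpi$. Again (F3) applies.

\smallskip
In case (T), set $y_1=\frac83e^{2ku}$, $y_2=\frac43e^{-ku}$ and $H=2k^2E+4$. Then $Q=y_1+y_2-4$, and
$$\ddot y_1=y_1(4H-3y_1-6y_2),\qquad\ddot y_2=y_2(H-3y_2),\qquad\dot y_1y_2=-2y_1\dot y_2 .$$
Let $\mathcal J$ be the operator on the left-hand side of \eqref{third}, and let $b=\beta-4$. The identities above give
$$\mathcal J1=2\dot y_1+2\dot y_2,\qquad\mathcal Jy_1=4(b+H)\dot y_1,\qquad\mathcal Jy_2=4(b+\tfrac H4)\dot y_2 .$$
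Therefore
$$R=(b+H)(b+\tfrac H4)-\tfrac12(b+\tfrac H4)\,y_1-\tfrac12(b+H)\,y_2$$
solves \eqref{third}. By (F1), at most two gaps are open. This completes the proof of Theorem \ref{class}. \hfill$\square$

\section{Polynomial nonlinearities and examples}

In this section we prove Theorem \ref{poly}. Let $f$ and $g$ be nonzero polynomials.

Only family (L), with $g=\gamma_1x+\gamma_2x^2$, can contain such a pair. If $\gamma_2=0$ or $\gamma_1=0$, we obtain the pairs with $f=\alpha x^2$ or $f=\alpha x^3$, respectively. If $\gamma_1\gamma_2\ne0$, then $V$ is a polynomial exactly when $g=-n(n+1)$ at the zero of $g'$. In that case $V=2g^2/\gamma_1^2$, which gives the remaining pair, with $\alpha=12\gamma_2/\gamma_1$. For all these pairs $\rho_*=\infty$, by Theorem \ref{main}(iii).

To compute $\rho_*$ in the other cases we need two lemmas. Let $q\ne0$ be small, so that $E$ is not a critical value of $V$. Let $h_0(q)$ be the half-width of the largest strip around $\R$ in which $u(\cdot,q)$ is holomorphic. Clearly $h(q)\ge h_0(q)$, and $h_0(q)<\infty$ by Lemma \ref{blowup}.

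\begin{lemma}\label{dichotomy}
If $h(q)>h_0(q)$, then only finitely many gaps are open at amplitude $q$.
\end{lemma}

\begin{proof}
The function $u$ is unbounded in its strip of holomorphy. Otherwise $\dot u$ would be bounded too, and the local existence theorem would extend $u$ to a wider strip. By periodicity, $u$ is unbounded near some boundary point $t_0$. Since $h(q)>h_0(q)$, this point is a pole of $Q$, and all solutions of \eqref{hill} are meromorphic near it.

Let $\Sigma$ be the compact Riemann surface of $p^2=2(E-V(x))$. The differential $\eta=dx/p$ is holomorphic on $\Sigma$, and it has no zeros at finite points. For $P\in\Sigma$, let $\tau_P$ be the local primitive of $\eta$ which vanishes at $P$. We claim that, near every $P$,
$$g(x)=Q_P(\tau_P)$$
for a meromorphic germ $Q_P$ such that all solutions of $\ddot z+(\beta+Q_P)z=0$ are meromorphic near $0$, for every $\beta$.

At finite points this is clear. As $t\to t_0$ inside the strip, $Q$ and hence $u$ tend to infinity. So $(u,\dot u)$ tends to a point $P$ at infinity, and $\tau_P=t-t_0$. By the identity theorem, the claim holds at $P$ with $Q_P(\tau)=Q(t_0+\tau)$. If there is a second point at infinity, the claim follows there from the symmetry $p\mapsto-p$.

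The maps $\tau_P$ are open and $\Sigma$ is compact. Hence there is $\varepsilon>0$ such that every $Q_P$ is meromorphic for $|\tau|<\varepsilon$, and its germ at any point of this disc is, after translation, another $Q_{P'}$. It follows that $Q$ and the solutions of \eqref{hill} continue meromorphically along every path. They are therefore meromorphic in $\C$.

Continuing the identity $g(x)=Q(\int\eta)$ along closed curves in $\Sigma$, we see that every period of $\eta$ is a period of $Q$. The periods of a nonzero holomorphic differential do not all lie on a line through the origin. Thus $Q$ is elliptic, and (F3) applies.
\end{proof}

\begin{lemma}\label{limit}
Let $\rho_0(q)=|q|e^{2\pi h_0(q)/T(q)}$. Then $R_f<\infty$, and $\rho_0(q)\to R_f$ as $q\to0$.
\end{lemma}

\begin{proof}
By \cite[Prop.~3.1]{MP}, the coefficient of $q^n$ in $qU(\tau,q)$ is a trigonometric polynomial $\sum_{|k|\le n}u_{n,k}e^{2ik\tau}$. By Lemma \ref{complex} and the Cauchy inequalities, $\sum_k|u_{n,k}|\le Cr^{-n}$. Hence
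$$\Psi(\zeta,q)=\sum_{n\ge1}\sum_{|k|\le n}u_{n,k}\,q^{n-k}\zeta^k$$
is holomorphic for $|q|^2/r<|\zeta|<r$, and $\Psi(qe^{2i\omega t},q)=u(t,q)$. It solves
\begin{equation}\label{Psi}
\Omega(q)\,(\zeta\partial_\zeta)^2\Psi=\Psi+\tfrac14f(\Psi).
\end{equation}
Since $u_{1,1}=\frac12$, we have $\Psi(\cdot,0)=\psi$. The number $\rho_0(q)$ is the outer radius of the largest annulus $|q|<|\zeta|<\rho_0(q)$ in which $\Psi(\cdot,q)$ is holomorphic.

Let $r/2<R_1<R_f$. We integrate \eqref{Psi} along rays, starting from $|\zeta|=r/2$. By continuous dependence on data and parameters, for small $q$ the function $\Psi(\cdot,q)$ extends to $r/2\le|\zeta|\le R_1$, and it tends uniformly to $\psi$ there as $q\to0$. Thus $\liminf\rho_0(q)\ge R_f$.

The function $\psi$ is unbounded on $|\zeta|<R_f$. If $R_f=\infty$, this is Liouville's theorem. If $R_f<\infty$, it follows as in the previous proof from the energy identity $2(\zeta\partial_\zeta\psi)^2=V(\psi)$. Take $\zeta_1$ with $|\psi(\zeta_1)|$ large, and apply Lemma \ref{blowup} to $u$ at a point $t_1$ with $qe^{2i\omega t_1}=\zeta_1$. For small $q$ this gives $h_0(q)-|\Im t_1|\le C_0|\Psi(\zeta_1,q)|^{-1/2}$. Hence
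$$\limsup_{q\to0}\rho_0(q)\le|\zeta_1|\exp\big(2C_0|\psi(\zeta_1)|^{-1/2}\big).$$
This shows first that $R_f<\infty$. Letting $|\psi(\zeta_1)|\to\infty$, we then get $\limsup\rho_0(q)\le R_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Suppose that $(f,g)$ is not one of the exceptional pairs. By Theorem \ref{class}, the set of $q$ with finitely many open gaps is at most countable. For all other small $q$, Lemma \ref{dichotomy} gives $\rho(q)=\rho_0(q)$. For every small $q\neq0$ we have $\rho(q)\ge\rho_0(q)$. By Lemma \ref{limit}, $\rho_*=R_f$.
\end{proof}

\noindent{\bf Example 1.} For $f=\alpha x^2$, equation \eqref{psi} has the solution
$$\psi(\zeta)=\frac{\zeta/2}{(1-\alpha\zeta/48)^2}.$$
Let $g$ be any nonzero polynomial other than $\frac{n(n+1)}6\alpha x$. Then $\rho_*=48/|\alpha|$. Moreover, as $q\to0$ outside a countable set,
$$\limsup_{N\to\infty}|L_N(q)|^{1/N}=\frac{|\alpha q|}{48}\,(1+o(1)).$$
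For $f\equiv0$ and any polynomial $g$ we have $\rho_*=\infty$. So an arbitrarily weak quadratic term in the oscillator changes the decay in $N$ from superexponential to exponential.

\medskip
\noindent{\bf Example 2.} For the Duffing oscillator $f=\alpha x^3$ we have
$$\psi(\zeta)=\frac{\zeta/2}{1-\alpha\zeta^2/128}.$$
Hence $\rho_*=\sqrt{128/|\alpha|}$ for every nonzero polynomial $g$ other than $\frac{n(n+1)}2\alpha x^2$.

\medskip
\noindent{\bf Example 3.} In family (T), the formulas of \cite[Prop.~4.1]{MP} give $C_1=-4k$ and $C_2=-\frac43k^2$. Since at most two gaps are open, exactly the first two tongues survive.

\appendix

\section{Computation of the residues}

Let $a_4\ne0$. Near a pole of $X$, the function $1/X$ is a local coordinate, and
$$dt=\frac{dX}{\sqrt{\Pi_E(X)}}=\pm\frac{dX}{\sqrt{a_4}\,X^2}\,\sum_{j\ge0}\epsilon_jX^{-j},\qquad
\sum_{j\ge0}\epsilon_jX^{-j}=\Big(1+\sum_{i=1}^4b_iX^{-i}\Big)^{-1/2}.$$
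The first coefficients are
$$\epsilon_0=1,\quad\epsilon_1=-\tfrac12b_1,\quad\epsilon_2=-\tfrac12b_2+\tfrac38b_1^2,\quad\epsilon_3=-\tfrac12b_3+\tfrac34b_1b_2-\tfrac5{16}b_1^3 .$$
Up to a nonzero factor, the residue of $(Q-g_0)^l\,dt$ is the coefficient of $X^1$ in $(\mathcal G(X)-g_0)^l\sum_j\epsilon_jX^{-j}$.

For $l=1$ this coefficient is $g_1+g_2\epsilon_1$. It vanishes exactly when $2g_1=b_1g_2$. Under this condition, the coefficient for $l=2$ is
$$g_2^2\epsilon_3+2g_1g_2\epsilon_2+g_1^2\epsilon_1+2g_2g_{-1}
=-\frac{g_2^2}{16}\big(8b_3-4b_1b_2+b_1^3\big)+2g_2g_{-1}.$$
This proves the last two relations in \eqref{quartic}.

Suppose now that $b_1=b_4=0$ and $\mathcal G-g_0=g_2(X^2+\frac14b_3X^{-1})$. Then
$$(\mathcal G-g_0)^3=g_2^3\big(X^6+\tfrac34b_3X^3+O(1)\big),\qquad\epsilon_2=-\tfrac12b_2,\qquad\epsilon_5=\tfrac34b_2b_3 .$$
The coefficient for $l=3$ is therefore $g_2^3(\epsilon_5+\frac34b_3\epsilon_2)=\frac38\,g_2^3\,b_2b_3$.

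\end{document}
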